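\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{ytableau}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}[2]{\frac{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Prime powers in the character table of the symmetric group]{On high powers of primes in the character table of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, for each fixed prime $p$, all but an $\exp(-n^{1/(2p)-o(1)})$-proportion of the entries in the character table of $S_n$ are divisible by $p$, and indeed by $p^r$ with $r=n^{1/(2p)-o(1)}$. The best previous results, due to Peluse and Soundararajan, save a small power of $n$ and apply to prime powers smaller than $\log n$. Our estimate is uniform in $p$, and implies that almost every entry is divisible by all primes up to $(\f14-\ve)\log n/\log\log n$.
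\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Computations led Miller~\cite{Miller2019} to conjecture that any fixed prime $p$ divides almost every entry in the character table of $S_n$ as $n\to\infty$. Results of McKay~\cite{McKay1972}, Gluck~\cite{Gluck2019}, and Morotti~\cite{Morotti2020} cover certain sparse sets of columns. Peluse~\cite{Peluse2020} proved the conjecture for $p\leq 13$, showing that the entries not divisible by $p$ have density $O_p(n^{-\delta_p})$ for some $\delta_p>0$. Peluse and Soundararajan~\cite{PS2022} then proved it for all primes, with the bound $O(n^{-1/(12p)})$ uniformly for $p\leq\log n/(\log\log n)^2$. They later showed~\cite{PS2025} that the entries not divisible by a prime power $q\leq 10^{-3}\log n/(\log\log n)^2$ have density $O(\exp(-(\log\log n)^2))$. For fixed $q$, their proof saves a small power of $n$. As far as we know, these are the strongest results to date.

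In this paper, we replace the power saving by a stretched exponential one, and at the same time enlarge the ranges of both the primes and their exponents. Set
\[
W_p(n):=\f{n^{1/(2p)}}{(\log n)^{2-1/p}}.
\]
\begin{theorem}\label{thm1.1}
There is an absolute constant $c>0$ such that, for every $n\geq 3$ and every prime $p$, the entries in the character table of $S_n$ that are not divisible by $p^{\lceil cW_p(n)\rceil}$ have density $O(e^{-cW_p(n)})$. The implied constant is absolute.
\end{theorem}
This contains the main theorems of~\cite{Peluse2020},~\cite{PS2022}, and~\cite{PS2025}. For fixed $p$, the exponent of $p$ is now a power of $n$, where previously it was $O(\log\log n)$. For the prime $2$, an additional argument gains almost a factor of $\sqrt{\log n}$ over $W_2(n)$.
\begin{theorem}\label{thm1.2}
Set $V(n):=n^{1/4}/(\log n\sqrt{\log\log n})$. There is an absolute constant $c>0$ such that, for every $n\geq 3$, the entries in the character table of $S_n$ that are not divisible by $2^{\lceil cV(n)\rceil}$ have density $O(e^{-cV(n)})$.
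\end{theorem}
In particular, this bounds the density of odd entries, and also the density of nonzero entries of absolute value less than $2^{cV(n)}$. At the other end of the range of primes, Theorem~\ref{thm1.1} has the following consequence.
\begin{corollary}\label{cor1.3}
Fix $0<\ve<\f14$ and set $k=\lfloor(\f14-\ve)\log n/\log\log n\rfloor$. As $n\to\infty$, almost every entry in the character table of $S_n$ is divisible by $k!$.
\end{corollary}

We expect that the true density of entries not divisible by a fixed prime $p$ is $\exp(-n^{1/(2p)+o(1)})$, and that the constant $\f14$ in Corollary~\ref{cor1.3} is best possible. We have not been able to prove either statement. Both require showing that many character values do not vanish, and it has not even been ruled out that almost every entry is zero (see~\cite{PS2026}).

We can, however, show that the phenomenon behind our theorems stops at exactly these two places. Following~\cite{Peluse2020}, let $\tilde\mu$ be the partition that results from $\mu$ by merging $p$ equal parts into one for as long as this is possible. The columns indexed by $\mu$ and $\tilde\mu$ are congruent modulo $p$. Like the arguments in~\cite{Peluse2020} and~\cite{PS2022}, ours succeeds because $\tilde\mu$ tends to have parts $t$ so large that most partitions of $n$ are \textit{$t$-cores}, meaning that they have no hook of length $t$. Such parts exceed $\f{\sqrt6}{2\pi}\sqrt n\log n$, the usual size of the largest part of $\mu$~\cite{ErdosLehner1941}.
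\begin{theorem}\label{thm1.4}
The following hold as $n\to\infty$.
\begin{enumerate}
\item If $p$ is fixed, then the partitions $\mu$ of $n$ for which $\tilde\mu$ has no part larger than $\f{\sqrt6}{2\pi}\sqrt n\log n$ have density at least $\exp(-O_p(n^{1/(2p)}(\log n)^3))$.
\item If $\ve>0$ is fixed and $p\geq(\f14+\ve)\log n/\log\log n$, then the pairs $(\lambda,\mu)$ of partitions of $n$ such that $\lambda$ is a $t$-core for some part $t$ of $\tilde\mu$ have density $o(1)$, uniformly in $p$.
\end{enumerate}
\end{theorem}

Section~\ref{sec2} contains a criterion for divisibility by powers of $p$, two counting lemmas, and an outline of the proofs. We prove Theorem~\ref{thm1.1} and Corollary~\ref{cor1.3} in Section~\ref{sec3}, Theorem~\ref{thm1.2} in Section~\ref{sec4}, and Theorem~\ref{thm1.4} in Section~\ref{sec5}.

\section{Preliminaries and outline of the arguments}\label{sec2}

Write $p(n)$ for the number of partitions of $n$, and $\chi^\lambda_\mu$ for the value of the irreducible character indexed by $\lambda$ at a permutation of cycle type $\mu$. Throughout, we set
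\[
X:=\f{\sqrt{6n}}{\pi}\qquad\text{and}\qquad L:=\log X.
\]
We may always assume that $n$ is large, since Theorems~\ref{thm1.1} and~\ref{thm1.2} are trivial for bounded $n$. Implied constants are absolute unless a subscript indicates otherwise.

A \textit{border strip} of length $t$ is a connected skew diagram with $t$ boxes that contains no $2\times2$ square. Let $\Lambda$ be the ring of symmetric functions with integer coefficients, and let $P_m=\sum_i x_i^m$. We use three standard facts (see Sections~I.3 and~I.7 of~\cite{Macdonald1995}). The Schur functions $s_\lambda$ form a $\Z$-basis of $\Lambda$. The value $\chi^\lambda_\mu$ is the coefficient of $s_\lambda$ in $P_\mu:=\prod_iP_{\mu_i}$. Finally, the Murnaghan--Nakayama rule says that
\begin{equation}\label{eq2.1}
P_ts_\nu=\sum_\kappa\pm s_\kappa,
\end{equation}
where $\kappa$ runs over the partitions obtained by adding a border strip of length $t$ to $\nu$.

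Given the prime $p$, call a positive integer $t$ \textit{attainable} for $\mu$ if the parts of $\mu$ of the form $t/p^i$ with $i\geq0$ have sum at least $t$. For example, when $p=2$ and $\mu=(6,3,2,1,1,1)$, the integer $4$ is attainable and $12$ is not. Every part of $\tilde\mu$ is attainable for $\mu$. Call a finite set $B$ of positive integers \textit{removable} from $\lambda$ if one can remove border strips from $\lambda$, one after another, whose lengths are the elements of $B$ in decreasing order.

\begin{lemma}\label{lem2.1}
Let $\lambda$ and $\mu$ be partitions of $n$, and let $r\geq1$. Let $A$ be a set of $2r$ integers attainable for $\mu$, no two of which have ratio a power of $p$. If no $r$-element subset of $A$ is removable from $\lambda$, then $p^{r+1}\mid\chi^\lambda_\mu$.
\end{lemma}
\begin{proof}
Let $t\in A$, and write $t=kp^j$ with $p\nmid k$. Let $F_t$ be the product of the $P_{\mu_i}$ over the parts $\mu_i$ lying in $\{k,kp,\dots,kp^j\}$. These parts sum to $k\ell$ for some $\ell\geq p^j$. Since $P_{kp^i}\equiv P_k^{p^i}\pmod{p\Lambda}$ for all $i$, we have
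\[
F_t\equiv P_k^{\ell}\equiv P_tP_k^{\ell-p^j}\pmod{p\Lambda}.
\]
Thus $F_t=P_tG_t+pG_t'$ for some $G_t,G_t'\in\Lambda$. Different elements of $A$ involve disjoint collections of parts of $\mu$, so $\prod_{t\in A}F_t$ divides $P_\mu$ in $\Lambda$. Expanding the product gives
\[
P_\mu=\sum_{B\subseteq A}p^{2r-|B|}K_B\prod_{t\in B}P_t
\]
for some $K_B\in\Lambda$. If $|B|\geq r$, choose an $r$-element subset $B'$ of $B$. The term indexed by $B$ is a linear combination of products $s_\nu\prod_{t\in B'}P_t$. By~\eqref{eq2.1}, none of these involves $s_\lambda$, because $B'$ is not removable from $\lambda$. All of the remaining terms lie in $p^{r+1}\Lambda$.
\end{proof}
The idea of gaining one factor of $p$ from each of several part sizes is due to Peluse and Soundararajan (Theorem~2.2 of~\cite{PS2025}). Their criterion for divisibility by $p^r$ requires parts that are repeated $p^{r-1}$ times. The absence of this requirement from Lemma~\ref{lem2.1} is what allows $r$ to be large.

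To bound the number of partitions from which a given set is removable, we will count the ways of putting the strips back. The \textit{content} of the box in row $i$ and column $j$ is $j-i$. The boxes of a border strip of length $t$ have consecutive contents $z+1,\dots,z+t$, as in Figure~\ref{fig1}. Set $\beta(\nu):=\{\nu_i-i:i\geq1\}$, where $\nu$ is padded with zeros. A strip with contents $z+1,\dots,z+t$ can be added to $\nu$ if and only if $z\in\beta(\nu)$ and $z+t\notin\beta(\nu)$. The strip is then unique, and adding it replaces $z$ by $z+t$ in $\beta(\nu)$ (see Section~2.7 of~\cite{JamesKerber1981}).

\begin{figure}[h]
\centering
\ytableausetup{mathmode,boxsize=1.7em}
\begin{ytableau}
0 & 1 & 2 & *(lightgray) 3\\
-1 & *(lightgray) 0 & *(lightgray) 1 & *(lightgray) 2\\
-2 & *(lightgray) -1
\end{ytableau}
\caption{Contents of a strip with $t=5$ and $z=-2$ added to $\nu=(3,1,1)$.}
\label{fig1}
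\end{figure}

\begin{lemma}\label{lem2.2}
If $|\nu|\leq n$, then at most $t+2\sqrt n$ border strips of length $t$ can be added to $\nu$.
\end{lemma}
\begin{proof}
Let $d$ be the number of indices $i$ with $\nu_i\geq i$, so that $d^2\leq n$. The set $\beta(\nu)$ contains exactly $d$ nonnegative integers and omits exactly $d$ negative integers. Among the $z$ with $z\in\beta(\nu)$ and $z+t\notin\beta(\nu)$, there are therefore at most $d$ with $z\geq0$, at most $d$ with $z+t<0$, and at most $t$ others.
\end{proof}
We will pair this with the estimate
\begin{equation}\label{eq2.2}
p(n-s)\ll e^{-s/X}p(n)\qquad(0\leq s\leq n/2),
\end{equation}
which follows from the Hardy--Ramanujan formula $p(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3n)$ and the inequality $\sqrt{n-s}\leq\sqrt n-s/(2\sqrt n)$.

Our last tool is Fristedt's model for random partitions~\cite{Fristedt1993}. Let $a_1,a_2,\dots$ be independent random variables with
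\[
\bP(a_m=a)=(1-e^{-m/X})e^{-am/X}\qquad(a=0,1,2,\dots),
\]
and let $\omega$ be the partition with $a_m$ parts of size $m$ for each $m$. Conditioned on $|\omega|=n$, this is a uniformly random partition of $n$. The Hardy--Ramanujan formula and the asymptotic $\prod_m(1-e^{-m/X})\sim\sqrt{2\pi X}e^{-\pi^2X/6}$ (see Section~VIII.6 of~\cite{FlajoletSedgewick2009}) give
\begin{equation}\label{eq2.3}
\bP(|\omega|=n)=p(n)e^{-n/X}\prod_{m=1}^\infty(1-e^{-m/X})\asymp X^{-3/2}.
\end{equation}
We write $\bE$ for expectation in this model and $\E_{\mu\vdash n}$ for the average over partitions of $n$. Using~\eqref{eq2.3} alone to pass from one to the other would cost a factor of $X^{3/2}$, which is too much when $p$ is large. The next lemma avoids this loss.

\begin{lemma}\label{lem2.3}
Let $\mathcal M$ be a set of positive integers such that no two elements of $\mathcal M\cap[X,2X]$ have ratio in $[\f76,\f85]$. If $g$ is a nonnegative function on partitions that depends only on the multiplicities of the parts in $\mathcal M$, then
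\[
\E_{\mu\vdash n}g(\mu)\ll\bE g(\omega).
\]
\end{lemma}
\begin{proof}
At least one of the intervals $[X,1.2X]$ and $[1.4X,1.6X]$ is disjoint from $\mathcal M$. Let $\mathcal D$ be the set of integers in that interval, let $D:=|\mathcal D|\asymp X$, and let $S:=\sum_{m\in\mathcal D}ma_m$. Conditioning on the $a_m$ with $m\notin\mathcal D$ shows that
\[
\bE\big(g(\omega)1_{|\omega|=n}\big)\leq\bE g(\omega)\cdot\max_s\bP(S=s).
\]
By~\eqref{eq2.3}, it is enough to prove that the maximum is $O(X^{-3/2})$.

For $m\in\mathcal D$ and real $\alpha$, we have
\[
|\bE e^{i\alpha ma_m}|^2=\left(1+\f{4e^{-m/X}\sin^2(m\alpha/2)}{(1-e^{-m/X})^2}\right)^{-1}\leq\left(1+\f{\sin^2(m\alpha/2)}{2}\right)^{-1}\leq e^{-\f14\sin^2(m\alpha/2)}.
\]
Put $K:=|\sum_{m\in\mathcal D}e^{im\alpha}|$, so that $\sum_{m\in\mathcal D}\sin^2(m\alpha/2)\geq(D-K)/2$. If $2\pi/D\leq|\alpha|\leq\pi$, then $K\leq\pi/|\alpha|\leq D/2$. If $|\alpha|\leq2\pi/D$, then
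\[
2D(D-K)\geq D^2-K^2=\sum_{m,m'\in\mathcal D}\big(1-\cos((m-m')\alpha)\big)\gg D^4\alpha^2,
\]
as one sees by keeping only the pairs with $|m-m'|\leq D/2$. Fourier inversion now gives
\[
\bP(S=s)\leq\f1{2\pi}\int_{-\pi}^\pi|\bE e^{i\alpha S}|\,d\alpha\leq\int_{-\pi}^\pi e^{-c'\min(D^3\alpha^2,D)}\,d\alpha\ll D^{-3/2}
\]
for an absolute constant $c'>0$.
\end{proof}

We can now outline the proofs. By Lemma~\ref{lem2.2} and~\eqref{eq2.2}, a set of $r$ integers near $uX$, with $u$ close to $L$, is removable from a proportion of partitions that is at most roughly $(uXe^{-u})^r$. The case $r=1$ is essentially Morotti's bound for the number of partitions that are not $t$-cores (Lemma~5 of~\cite{Morotti2020}). That is the case used in~\cite{Peluse2020} and~\cite{PS2022}, and it is what limits those papers to a power saving. As soon as $u$ exceeds $L+\log L$ by a suitable constant, however, the bound decays exponentially in $r$. So we will look for as many attainable integers as possible just past this threshold, instead of for a single one far beyond it.

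It turns out that an integer near $uX$ is attainable with average probability $\gg e^{-(1-1/p)u}/u$. In~\cite{Peluse2020} and~\cite{PS2022}, probabilities of this kind are estimated by counting partitions into powers of $p$. We use an exact scaling identity instead, which loses only a constant factor and is uniform in $p$. An interval of length $X$ at the threshold then typically contains $\gg W_p(n)$ attainable integers, and Theorem~\ref{thm1.1} follows from Lemma~\ref{lem2.1}. When $p=2$, there are so many strips to remove that most of them must be nearly centered on the main diagonal. This leaves far fewer positions than Lemma~\ref{lem2.2} allows, lowers the threshold to $L+\log\log L$, and leads to Theorem~\ref{thm1.2}.

\section{Proof of Theorem~\ref{thm1.1}}\label{sec3}

Set $\theta:=1-1/p$. For $v>0$, let $b_0,b_1,\dots$ be independent random variables with
\[
\bP_v(b_i=b)=(1-e^{-v/p^i})e^{-bv/p^i}\qquad(b=0,1,2,\dots).
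\]
Put $Y_j:=\sum_{i=0}^jb_i/p^i$ and $Y_{-1}:=0$, and define
\[
f_j(v):=\bP_v(Y_{j-1}<1\leq Y_j)\qquad(j\geq0).
\]
These events are disjoint, so $\sum_jf_j(v)\leq1$. If $p^j$ is the largest power of $p$ dividing $t$, then $(a_t,a_{t/p},\dots,a_{t/p^j})$ has the same distribution as $(b_0,\dots,b_j)$ with $v=t/X$, and attainability of $t$ corresponds to the event $Y_j\geq1$. Hence
\begin{equation}\label{eq3.1}
\bP(t\text{ is attainable for }\omega)=\sum_{j:\,p^j\mid t}f_j(t/X).
\end{equation}
The following lemma relates the small probabilities $f_j(v)$ to the probabilities $f_j(v/p)$, whose sum over the relevant range of $j$ is close to $1$.

\begin{lemma}\label{lem3.1}
For every prime $p$ and every $j\geq0$, the function $e^vf_j(v)$ is nondecreasing in $v$, and
\begin{equation}\label{eq3.2}
f_j(v)=e^{-\theta v}\,\f{1-e^{-v}}{1-e^{-v/p^j}}\,f_j(v/p).
\end{equation}
Moreover, if $0<v\leq1.1L$, then
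\begin{equation}\label{eq3.3}
\sum_{j:\,p^j\leq X}f_j(v/p)\geq1-\f{36\log p}{L}.
\end{equation}
\end{lemma}
\begin{proof}
Fix values of $b_0,\dots,b_{j-1}$ for which $Y_{j-1}<1$. They occur with probability $e^{-vY_{j-1}}\prod_{i<j}(1-e^{-v/p^i})$. Given these values, $Y_j\geq1$ holds exactly when $b_j$ is at least the integer $p^j(1-Y_{j-1})$, and this has probability $e^{-v(1-Y_{j-1})}$. The product of the two probabilities does not depend on the chosen values. Therefore
\[
f_j(v)=N_je^{-v}\prod_{i=0}^{j-1}(1-e^{-v/p^i}),
\]
where $N_j$, the number of tuples $(b_0,\dots,b_{j-1})$ with $Y_{j-1}<1$, is independent of $v$. This proves the monotonicity. It also proves~\eqref{eq3.2}, since the quotient of the products for $v$ and $v/p$ telescopes.

Now set $w:=v/p$ and $J:=\lfloor L/\log p\rfloor$, so that the sum in~\eqref{eq3.3} is $\bP_w(Y_J\geq1)$. With $h=w/p^i$, the variable $b_i$ has mean $1/(e^h-1)\geq1/h-1/2$ and variance $(2\sinh(h/2))^{-2}\leq h^{-2}$ under $\bP_w$. Writing $y:=(J+1)/w$, we deduce that $Y_J$ has mean at least $y-1$ and variance at most $y^2/(J+1)$. Also,
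\[
y\geq\f{p}{\log p}\cdot\f Lv\geq\f e{1.1}>2.4,
\]
so that $y-2\geq y/6$. By Chebyshev's inequality,
\[
\bP_w(Y_J<1)\leq\f{y^2}{(J+1)(y-2)^2}\leq\f{36}{J+1}\leq\f{36\log p}L.\qedhere
\]
\end{proof}

Let $I(u)$ be the set of integers in $(uX,(u+1)X]$, and let $Z_\mu(u)$ be the number of elements of $I(u)$ that are attainable for $\mu$. When $u\geq10$, any two elements of $I(u)$ have ratio less than $1.1$. In particular, no two distinct elements have ratio a power of $p$.

\begin{lemma}\label{lem3.2}
Let $p\leq\log n$ and $L\leq u\leq1.1L$, and let $r$ be a positive integer with
\[
r\leq\f{Xe^{-\theta u}}{125L}.
\]
Then the partitions $\mu$ of $n$ with $Z_\mu(u)<2r$ have density $O(e^{-r})$.
\end{lemma}
\begin{proof}
If $p^j\leq X$, then $I(u)$ contains at least $X/(2p^j)$ multiples of $p^j$. For every $t\in I(u)$, Lemma~\ref{lem3.1} and the inequality $1-e^{-u/p^j}\leq u/p^j$ give
\[
f_j(t/X)\geq\f{f_j(u)}e\geq\f{p^je^{-\theta u}}{2eu}f_j(u/p).
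\]
Since $p\leq\log n$ and $n$ is large, the right-hand side of~\eqref{eq3.3} is at least $\f12$. Summing~\eqref{eq3.1} over $I(u)$ thus yields
\[
\bE Z_\omega(u)\geq\f{Xe^{-\theta u}}{4eu}\sum_{j:\,p^j\leq X}f_j(u/p)\geq\f{Xe^{-\theta u}}{25L}\geq5r.
\]

The sets $\{t/p^i:i\geq0\}\cap\Z$ with $t\in I(u)$ are pairwise disjoint, so $Z_\omega(u)$ is a sum of independent indicator variables. It follows that
\[
\bP(Z_\omega(u)<2r)\leq e^{2r}\,\bE e^{-Z_\omega(u)}\leq\exp\big(2r-(1-e^{-1})\bE Z_\omega(u)\big)\leq e^{-r}.
\]
Any two elements of the union of these sets have ratio either less than $1.1$ or greater than $2/1.1$, so Lemma~\ref{lem2.3} applies and finishes the proof.
\end{proof}

Any $r$ as in Lemma~\ref{lem3.2} is at most $X^{1/2}$. The elements of an $r$-element set $B\subseteq I(u)$ therefore have sum between $ruX$ and $n/2$, and~\eqref{eq2.2} gives
\begin{equation}\label{eq3.4}
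p\Big(n-\sum_{t\in B}t\Big)\ll e^{-ru}p(n).
\end{equation}
We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm1.1}]
There is nothing to prove when $W_p(n)=O(1)$, so we may assume that $p\leq\log n$. Take
\[
u:=L+\log L+4\qquad\text{and}\qquad r:=\left\lfloor\f{Xe^{-\theta u}}{125L}\right\rfloor.
\]
Since $Xe^{-\theta u}/L\geq e^{-4}X^{1/p}L^{-2+1/p}\gg W_p(n)$, we have $r+1\geq\lceil cW_p(n)\rceil$ for an absolute constant $c>0$. It thus suffices to show that the entries not divisible by $p^{r+1}$ have density $O(e^{-r})$, and we may assume that $r\geq1$.

By Lemma~\ref{lem3.2}, outside a set of partitions $\mu$ of density $O(e^{-r})$, there is a set $A\subseteq I(u)$ of $2r$ integers attainable for $\mu$. Fix such $\mu$ and $A$. If $p^{r+1}\nmid\chi^\lambda_\mu$, then Lemma~\ref{lem2.1} provides an $r$-element set $B\subseteq A$ that is removable from $\lambda$. There are at most $4^r$ choices for $B$. Given $B$, the partition $\lambda$ arises from a partition of $n-\sum_{t\in B}t$ by adding $r$ border strips of prescribed lengths in a prescribed order. By Lemma~\ref{lem2.2}, each strip can be added in at most $(u+1)X+2\sqrt n\leq2LX$ ways. Using~\eqref{eq3.4}, we conclude that
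\[
\f{\#\{\lambda\vdash n:p^{r+1}\nmid\chi^\lambda_\mu\}}{p(n)}\ll(8LXe^{-u})^r=(8e^{-4})^r\leq e^{-r}.
\]
Averaging over $\mu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1.3}]
We have $n^{1/(2k)}\geq(\log n)^{2+8\ve}$. So, for large $n$ and every prime $p\leq k$,
\[
W_p(n)\geq(\log n)^{(2+8\ve)k/p-2}\geq(\log n)^{8\ve k/p}\geq\f kp(\log n)^{8\ve}.
\]
The exponent of $p$ in $k!$ is at most $2k/p$, which is less than $cW_p(n)$ for large $n$. Summing the bound in Theorem~\ref{thm1.1} over $p\leq k$ shows that the entries not divisible by $k!$ have density $O(k\exp(-c(\log n)^{8\ve}))=o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm1.2}}\label{sec4}

In this section $p=2$, and we set
\[
H:=\left\lceil X\left(\f L2+2\log L\right)\right\rceil.
\]
For a set of boxes $\xi$, let $\phi(\xi)$ be the number of boxes in $\xi$ whose content has absolute value at least $H$. We first show that the diagram of a random partition has few such boxes.

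\begin{lemma}\label{lem4.1}
If $r\geq4X^{1/2}/L^2$, then the partitions $\lambda$ of $n$ with $\phi(\lambda)>8rX$ have density $O(e^{-r})$.
\end{lemma}
\begin{proof}
Let $\Phi(\lambda):=\sum_i\max(\lambda_i-H,0)$ be the number of boxes outside the first $H$ columns. Then $\phi(\lambda)\leq\Phi(\lambda)+\Phi(\lambda')$, where $\lambda'$ is the conjugate of $\lambda$. By symmetry, it suffices to bound the density of partitions with $\Phi(\lambda)>4rX$. We have $\Phi(\omega)=\sum_{m>H}(m-H)a_m$, and so
\[
\bE e^{\Phi(\omega)/(2X)}=\prod_{m>H}\f{1-e^{-m/X}}{1-e^{-(m+H)/(2X)}}\leq\exp\Big(2\sum_{m>H}e^{-(m+H)/(2X)}\Big)\leq\exp(4Xe^{-H/X})\leq e^r.
\]
Markov's inequality gives $\bP(\Phi(\omega)>4rX)\leq e^{-r}$. Since $H>2X$, the result follows from Lemma~\ref{lem2.3}.
\end{proof}

The next lemma is a weighted substitute for Lemma~\ref{lem2.2}.

\begin{lemma}\label{lem4.2}
If $|\nu|\leq n$ and $LX\leq t\leq(L+\log L)X$, then
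\[
\sum_\xi e^{-\phi(\xi)/X}\leq5X\log L,
\]
where $\xi$ runs over the border strips of length $t$ that can be added to $\nu$.
\end{lemma}
\begin{proof}
Each $\xi$ is determined by its interval of $t$ contents. As $t<2H$, this interval cannot contain both $H$ and $-H$. At most $2H-t\leq4X\log L+2$ strips have $\phi(\xi)=0$. For each $1\leq\ell<t$, at most two strips have $\phi(\xi)=\ell$, and together these contribute at most $2\sum_{\ell\geq1}e^{-\ell/X}\leq2X$. By Lemma~\ref{lem2.2}, the strips with $\phi(\xi)=t$ contribute at most $(t+2\sqrt n)e^{-t/X}\leq2L$. The total is at most $5X\log L$ for large $n$.
\end{proof}

With these two lemmas, we can rerun the proof of Theorem~\ref{thm1.1} with a smaller value of $u$.

\begin{proof}[Proof of Theorem~\ref{thm1.2}]
Take
\[
u:=L+\log\log L+12\qquad\text{and}\qquad r:=\left\lfloor\f{Xe^{-u/2}}{125L}\right\rfloor\asymp\f{X^{1/2}}{L\sqrt{\log L}}\asymp V(n).
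\]
It suffices to show that the entries not divisible by $2^{r+1}$ have density $O(e^{-r})$. For large $n$, Lemmas~\ref{lem3.2} and~\ref{lem4.1} both apply to this $r$, and Lemma~\ref{lem4.2} applies to every $t\in I(u)$. After discarding sets of columns and rows of density $O(e^{-r})$, we may assume that $\mu$ has a set $A\subseteq I(u)$ of $2r$ attainable integers and that $\phi(\lambda)\leq8rX$.

Fix $\mu$ and $A$. If $2^{r+1}\nmid\chi^\lambda_\mu$, then some $r$-element set $B\subseteq A$ is removable from $\lambda$, by Lemma~\ref{lem2.1}. Thus $\lambda$ arises from a partition $\nu$ of $n-\sum_{t\in B}t$ by adding strips $\xi_1,\dots,\xi_r$ whose lengths are the elements of $B$ in increasing order. These strips are disjoint subsets of the diagram of $\lambda$, so $\sum_i\phi(\xi_i)\leq8rX$, or equivalently
\[
1\leq e^{8r}\prod_{i=1}^re^{-\phi(\xi_i)/X}.
\]
To bound the number of such $\lambda$, we sum the right-hand side over all choices of $\xi_r,\dots,\xi_1$ in turn using Lemma~\ref{lem4.2}, then over $\nu$ using~\eqref{eq3.4}, and finally over the at most $4^r$ sets $B$. The result is
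\[
\ll\big(20e^8X(\log L)e^{-u}\big)^rp(n)=(20e^{-4})^rp(n)\leq e^{-r}p(n),
\]
since $20<e^3$. Averaging over $\mu$ proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm1.4}}\label{sec5}

We again write $\theta=1-1/p$. For $k$ not divisible by $p$, let $M^{(k)}_\mu$ be the sum of the parts of $\mu$ that lie in $\{k,kp,kp^2,\dots\}$, a statistic introduced in~\cite{Peluse2020}. Merging does not change these sums, so every part of $\tilde\mu$ is at most $\max_kM^{(k)}_\mu$. To prove the first assertion of the theorem, we show that a small alteration of a typical partition makes all of the $M^{(k)}_\mu$ small.

\begin{proof}[Proof of Theorem~\ref{thm1.4}(1)]
Set $T:=(L-1)X$, and let $\Delta(\mu)$ be the sum of those $M^{(k)}_\mu$ that exceed $T$. By telescoping,
\[
\bE e^{\theta M^{(k)}_\omega/X}-1=\prod_{i=0}^\infty\f{1-e^{-kp^i/X}}{1-e^{-kp^{i-1}/X}}-1=\f1{e^{k/(pX)}-1}.
\]
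Convexity gives $M\leq T(e^{\theta M/X}-1)/(e^{\theta T/X}-1)$ whenever $M>T$. Applying Lemma~\ref{lem2.3} for each $k$ separately, we get
\[
\E_{\mu\vdash n}\Delta(\mu)\ll\f T{e^{\theta T/X}-1}\sum_{k=1}^\infty\f1{e^{k/(pX)}-1}\ll_pX^{1+1/p}L^2.
\]
So there is a constant $C_p$ such that at least half of the partitions $\mu$ of $n$ satisfy $\Delta(\mu)\leq C_pX^{1+1/p}L^2$.

For $s\geq0$, define a partition $\rho(s)$ of $s$ as follows. Take the positive integers not divisible by $p$ in increasing order, once each, for as long as their sum stays at most $s$, and then add one more part to make up any difference. The parts of $\rho(s)$ are $O(\sqrt s)$, and at most two of them lie in any set $\{k,kp,kp^2,\dots\}$. Thus $M^{(k)}_{\rho(s)}\leq X$ for all $k$ when $s\leq C_pX^{1+1/p}L^2$ and $n$ is large.

Given $\mu$ with $\Delta(\mu)\leq C_pX^{1+1/p}L^2$, delete all parts in $\{k,kp,kp^2,\dots\}$ for every $k$ with $M^{(k)}_\mu>T$, and insert the parts of $\rho(\Delta(\mu))$. This produces a partition $\mu^*$ of $n$ with
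\[
\max_kM^{(k)}_{\mu^*}\leq T+X=LX\leq\f{\sqrt6}{2\pi}\sqrt n\log n.
\]
One can recover $\mu$ from $\mu^*$ and the deleted parts. The deleted parts involve at most $\Delta(\mu)/T=O_p(X^{1/p}L)$ values of $k\leq n$, and for each such $k$ they are described by $O(L)$ multiplicities between $0$ and $n$. Hence each $\mu^*$ comes from at most $\exp(O_p(X^{1/p}L^3))$ partitions $\mu$. There are therefore at least $p(n)\exp(-O_p(X^{1/p}L^3))$ different partitions $\mu^*$, as required.
\end{proof}

For the second assertion, we use the following estimates for the number $c_t(n)$ of $t$-core partitions of $n$. They are contained in Propositions~1 and~2 of~\cite{PS2026}.

\begin{lemma}[Peluse and Soundararajan,~\cite{PS2026}]\label{lem5.1}
If $t\leq X(\log\sqrt n-20)$, then $c_t(n)\ll n^{-10}p(n)$. For all larger $t$,
\[
c_t(n)=p(n)\big(\exp(-te^{-t/X})+O(n^{-1/12})\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm1.4}(2)]
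For large $n$, the hypothesis on $p$ implies that $1/p\ll(\log L)/L$ and that $X^{1/p}\leq L^{2-\eta}$ for some $\eta>0$ depending only on $\ve$.

We begin with upper bounds for $\bE Z_\omega(u)$. Let $u\geq1$ and $v:=u+1$, and let $m_j$ be the number of multiples of $p^j$ in $I(u)$. For $t\in I(u)$, Lemma~\ref{lem3.1} and the inequality $(1-e^{-h})^{-1}\leq1+1/h$ give
\[
f_j(t/X)\leq ef_j(v)\ll e^{-\theta u}\left(1+\f{p^j}v\right)f_j(v/p).
\]
We insert this into~\eqref{eq3.1} for $j\geq1$, and use $f_0(t/X)=e^{-t/X}$, to obtain
\[
\bE Z_\omega(u)\ll Xe^{-u}+e^{-\theta u}\sum_{j\geq1}m_j\left(1+\f{p^j}v\right)f_j(v/p).
\]
Since $m_j\leq vX/p^j$ and $\sum_jf_j(v/p)\leq1$, it follows that
\begin{equation}\label{eq5.1}
\bE Z_\omega(u)\ll uXe^{-\theta u}\qquad(u\geq1).
\end{equation}
Suppose now that $L\leq u\leq1.1L-1$. When $p\leq p^j\leq X$, we have $m_j\leq2X/p^j$, so that $m_j(1+p^j/v)\leq2X(1/p+1/v)\ll X(\log L)/L$. When $p^j>X$, we have $m_j\leq1$ and $m_jp^j\leq vX$, so that $m_j(1+p^j/v)\leq2X$. Furthermore, by~\eqref{eq3.3} and the identity $f_0(v/p)=e^{-v/p}$,
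\[
\sum_{j:\,p^j>X}f_j(v/p)\leq\min\left(\f{36\log p}L,\f vp\right)\ll\f{\log L}L,
\]
where we use the first bound if $p\leq L^2$ and the second otherwise. Hence
\begin{equation}\label{eq5.2}
\bE Z_\omega(u)\ll Xe^{-u}+\f{\log L}LXe^{-\theta u}\qquad(L\leq u\leq1.1L-1).
\end{equation}

Every part of $\tilde\mu$ is attainable for $\mu$. So, by Lemma~\ref{lem2.3} applied for each $t$, the density that we wish to bound is
\[
\ll\sum_{t\leq n}\bP(t\text{ is attainable for }\omega)\,\f{c_t(n)}{p(n)}.
\]
Set $u_*:=L+\log L-2\log\log L$. Since $L<\log\sqrt n$, the terms with $t\leq(L-20)X$ contribute $O(n^{-9})$ by Lemma~\ref{lem5.1}. For $(L-20)X<t\leq u_*X$, we have $te^{-t/X}\geq u_*Xe^{-u_*}\geq(\log L)^2$, and so $c_t(n)/p(n)\ll\exp(-(\log L)^2)$ by the same lemma. By~\eqref{eq5.1}, the probabilities in this range sum to $O(LX^{1/p})=O(L^3)$, so these terms contribute $o(1)$.

Finally, the terms with $t>u_*X$ contribute at most $\sum_{\ell\geq0}\bE Z_\omega(u_*+\ell)$. Using~\eqref{eq5.2} when $u_*+\ell\leq1.1L-1$ and~\eqref{eq5.1} otherwise, and noting that $L^{1/p}\ll1$, we find that this sum is
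\[
\ll Xe^{-u_*}+\f{\log L}LXe^{-\theta u_*}+LX^{1-1.1\theta}\ll\f{(\log L)^2}L+\f{(\log L)^3}{L^{\eta}}+LX^{-1/20}.
\]
This tends to zero, which completes the proof.
\end{proof}

\end{document}
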